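\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypotheses}[theorem]{Hypotheses}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\HM}{\mathcal{H}}
\newcommand{\CM}{\operatorname{CM}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\cores}{\operatorname{cor}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\iso}{\cong}

\title{The classification of mod $p$ motives of projective homogeneous varieties}
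\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We classify the Chow motives, with coefficients in $\Z/p\Z$, of the projective homogeneous varieties under an arbitrary semisimple group over an arbitrary field. Up to Tate shift, the indecomposable motives that arise are parametrized by a higher Tits $p$-index and a simple module for a finite group attached to that index. We deduce that direct summands are determined by their higher Artin--Tate traces, that the motives of the varieties themselves are determined by their higher Tate traces, and that semisimple groups are classified up to motivic equivalence by their higher Tits $p$-indexes. Earlier results of Karpenko, De Clercq and Qu\'eguiner-Mathieu required the group to be $p$-inner, or $p'$-inner and $p$-consistent.
\end{abstract}

\section{Introduction}

Let $F$ be a field, let $p$ be a prime, and let $G$ be a semisimple algebraic group over $F$. A projective $G$-homogeneous variety is a variety of parabolic subgroups of $G$; quadrics and Severi--Brauer varieties are examples. The problem of classifying these varieties up to isomorphism of their Chow motives goes back to K\"ock \cite{Kock}, who treated split groups. Vishik \cite{Vishik} proved that two quadrics of the same dimension have isomorphic motives exactly when their Witt indexes agree over all extensions of $F$. With coefficients in $\Z/p\Z$ the Krull--Schmidt theorem holds \cite{CM}, and the general problem has two parts: to list the indecomposable summands, and to find invariants that decide when two motives are isomorphic.

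What is known depends on the smallest extension of $F$ over which $G$ is of inner type. One calls $G$ \textit{$p$-inner} if the degree of this extension is a power of $p$, and \textit{$p'$-inner} if it is prime to $p$. For $p$-inner groups Karpenko \cite{Kupper,Kouter} showed that all indecomposable summands are shifts of upper motives, and De Clercq and Qu\'eguiner-Mathieu \cite{DQ} showed that a summand is determined by its \textit{higher Tate trace}, that is, by its Tate summands over all field extensions. The second result fails for other groups. De Clercq, Karpenko and Qu\'eguiner-Mathieu \cite{DKQ} therefore introduced A-upper motives and Artin--Tate traces. They proved that for $p'$-inner groups all indecomposable summands are shifts of A-upper motives, and they obtained a classification by higher Artin--Tate traces under a further hypothesis called $p$-consistency. Karpenko \cite{Kconsistent} has also described the summands for a special class of varieties, the consistent ones, which includes the variety of Borel subgroups. These classifications leave out the trialitarian groups in general, as well as every group for which the above degree is divisible both by $p$ and by another prime.

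Here we solve both parts of the problem with no hypothesis on $G$, $F$ or $p$. Let $\Gamma$ be a finite Galois group through which the action on the Dynkin diagram factors. A higher Tits $p$-index of $G$ is a pair $v=(P,\tau)$ formed by a $p$-subgroup of $\Gamma$ and a set of distinguished vertices. Write $N_v$ for its stabilizer in $\Gamma$. In Theorem \ref{thm:indec} we show that the indecomposable motives correspond bijectively, up to shift, to the $\Gamma$-orbits of pairs $(v,V)$, where $V$ is a simple module for $N_v/P$ over $\Z/p\Z$. In particular they are always shifts of A-upper motives. We then attach to each motive a finite tuple of graded Brauer characters of the groups $N_v/P$ and prove that it is a complete invariant. Hence so is the higher Artin--Tate trace (Theorem \ref{thm:iso}).

For the motive of a whole variety more is true. Its Brauer characters are permutation characters, which we compute in terms of the Weyl group. It follows that the motives of any two projective homogeneous varieties, under possibly different groups, are isomorphic if and only if their higher Tate traces agree (Theorem \ref{thm:varieties}). Thus the failure observed in \cite{DKQ} concerns only proper summands. Letting $p$ vary, we classify the integral motives up to multiplicity (Corollary \ref{cor:integral}). Finally, Theorem \ref{thm:motequiv} shows that higher Tits $p$-indexes classify all semisimple groups up to motivic equivalence. For inner groups this is due to De Clercq \cite{DC}, and for $p'$-inner $p$-consistent groups see \cite{DKQ}.

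Our method is to treat the Tate trace, together with a Galois action on it, as a Brauer construction. When $G$ is trivial our motives are the $p$-permutation modules of $\Gamma$. In that case Theorem \ref{thm:indec} is Brou\'e's parametrization \cite{Broue} and Theorem \ref{thm:iso} is Conlon's theorem \cite{Conlon}; see also \cite{BC} for the description of such modules by tuples of characters. The proof of Theorem \ref{thm:indec} combines Karpenko's theorem for $p$-inner groups with Green's method of vertices and sources \cite{Green}, which has been developed for general Krull--Schmidt categories in \cite{BD}. For quadrics the Tate trace was treated as a functor by Bachmann \cite{Bachmann}.

We write $\F=\Z/p\Z$ and $\Ch=\CH\otimes\F$. Varieties are smooth and projective but need not be connected. For a field $K$ we denote by $\CM(K)$ the category of Chow motives over $K$ with coefficients in $\F$, as in \cite[\S 64]{EKM}. The motive of a $K$-variety $Y$ is $M(Y/K)$, or simply $M(Y)$ if $K=F$, and $M\{i\}$ is the $i$th Tate shift of $M$. Thus
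\begin{equation*}
\Hom(\F\{i\},M(Y/K))=\Ch_i(Y),\qquad \Hom(M(Y/K),\F\{i\})=\Ch^i(Y),
\end{equation*}
and the composite of two such morphisms is the degree of the intersection product. We write $M\mid N$ if $M$ is isomorphic to a direct summand of $N$. A $K$-variety is called \textit{isotropic} if it has a closed point whose degree over $K$ is prime to $p$. For a subgroup $H$ and an element $\gamma$ of a group we set ${}^\gamma H=\gamma H\gamma^{-1}$. A reductive group has the same varieties of parabolic subgroups as its adjoint quotient, so all of our results apply to reductive groups as well.

\section{Projective homogeneous varieties and Tits indexes}

\subsection{Upper motives and corestriction}

Following \cite{Kouter}, a $K$-variety is \textit{quasi-homogeneous} if each of its connected components is a projective homogeneous variety over a finite separable extension of $K$. Let $\HM(K)$ be the full subcategory of $\CM(K)$ formed by the finite sums of shifts of summands of the motives of these varieties. We will use the following facts, which rest on \cite{CGM,CM}.

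\begin{theorem}\label{thm:KS}
(\cite[Theorem 2.1, Corollary 2.2]{Kouter}, \cite[Corollary 2.2]{Kupper}) Quasi-homogeneous varieties satisfy the nilpotence principle: with any coefficients, an endomorphism of the motive that vanishes over some field extension is nilpotent. The Krull--Schmidt theorem holds in $\HM(K)$, and every endomorphism of an indecomposable object of $\HM(K)$ is nilpotent or invertible.
\end{theorem}

If $Y$ is connected and quasi-homogeneous, then exactly one summand in a complete decomposition of $M(Y/K)$ is cut out by a projector of multiplicity $1$. This is the \textit{upper motive} $U(Y/K)$. Suppose that $Y$ and $Y'$ are projective homogeneous over $K$. If $Y$ has a rational point over an extension $K'$ then $\F\mid U(Y/K)_{K'}$. If each of $Y$ and $Y'$ is isotropic over the function field of the other then $U(Y/K)\iso U(Y'/K)$, by \cite[Corollary 2.15]{Kupper}.

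Let $L/K$ be finite and separable. Regarding $L$-varieties as $K$-varieties gives an additive functor $\cores_{L/K}:\CM(L)\to\CM(K)$, see \cite[\S 3]{Kouter}. It maps $\HM(L)$ to $\HM(K)$ and is transitive in towers. The identity $Y\times_LZ_L=Y\times_KZ$ shows that it is left adjoint to extension of scalars. One has $\cores_{L/K}(M_L)\iso M\otimes M(\Spec L/K)$. If $L/K$ is Galois then $(\cores_{L/K}N)_L$ is the direct sum of the Galois conjugates of $N$.

\begin{lemma}\label{lem:higman}
Let $L/K$ be finite and separable and let $M\in\HM(K)$.
\begin{itemize}
\item[(a)] If $[L:K]$ is prime to $p$ then $M\mid\cores_{L/K}(M_L)$.
\item[(b)] If $M$ is indecomposable and $M\mid\cores_{L/K}N$ for some $N$, then $M_L$ has an indecomposable summand $S$ such that $M\mid\cores_{L/K}S$.
\end{itemize}
\end{lemma}

\begin{proof}
In (a) we have $\F\mid M(\Spec L/K)$, and we tensor with $M$. In (b), adjunction shows that a split epimorphism $\cores_{L/K}N\to M$ factors through the counit $\cores_{L/K}(M_L)\to M$. So the counit is a split epimorphism, and the Krull--Schmidt theorem provides $S$.
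\end{proof}

\subsection{Higher Tits $p$-indexes}

\begin{hypotheses}\label{hyp}
Let $G$ be a semisimple group over $F$ and let $E/F$ be a finite Galois extension, not necessarily minimal, such that $G_E$ is of inner type. Set $\Gamma=\Gal(E/F)$. Let $\Delta$ be the set of vertices of the Dynkin diagram of $G_E$, equipped with the $*$-action of $\Gamma$.
\end{hypotheses}

These hypotheses are in force for the rest of the paper. The \textit{type} of a parabolic subgroup is the complement in $\Delta$ of the set of simple roots of a Levi subgroup. So $G$ has type $\emptyset$ and a Borel subgroup has type $\Delta$. For $H\leq\Gamma$ and an $H$-stable subset $\tau\subseteq\Delta$, let $X_{H,\tau}$ be the $E^H$-variety of parabolic subgroups of type $\tau$. It is geometrically integral over $E^H$. We also regard it as a variety over any field between $F$ and $E^H$, and we write $K_{H,\tau}$ for its function field. Each $\gamma\in\Gamma$ induces an isomorphism of $F$-varieties between $X_{H,\tau}$ and $X_{{}^\gamma H,\gamma\tau}$. If $H'\trianglelefteq H$ then $X_{H',\tau}\to X_{H,\tau}$ is a Galois covering with group $H/H'$.

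A finite disjoint union of $F$-varieties $X_{H,\tau}$ will be called \textit{quasi-$G$-homogeneous}. Let $\C\subseteq\HM(F)$ be the full subcategory formed by the finite sums of shifts of summands of their motives. Any finite set of quasi-homogeneous $F$-varieties consists of quasi-$G$-homogeneous varieties for a suitable choice of $G$ and $E$. Indeed, a group $G_0$ over a finite separable extension $L$ is a direct factor of $(R_{L/F}G_0)_L$, so we may take for $G$ a product of Weil restrictions. Fixing $G$ and $E$ is therefore no loss of generality.

In this notation Karpenko's theorem on $p$-inner groups reads as follows.

\begin{theorem}\label{thm:karpenko}
(\cite[Theorem 1.1]{Kouter}) Let $P$ be a $p$-subgroup of $\Gamma$, let $\tau\subseteq\Delta$ be $P$-stable, and set $L=E^P$. Every indecomposable summand of $M(X_{P,\tau}/L)$ is isomorphic to a shift of $U(X_{Q,\sigma}/L)$ for some $Q\leq P$ and some $Q$-stable $\sigma\subseteq\Delta$.
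\end{theorem}

Whenever we consider a field extension $K/F$ we fix a compositum $KE$ and set $\Gamma_K=\Gal(KE/K)\leq\Gamma$. For $K=K_{H,\tau}$ we take $KE=K_{1,\tau}$, so that $\Gamma_K=H$. If $\sigma\subseteq\Delta$ is $\Gamma_K$-stable we write $X_\sigma^K$ for the $K$-variety of parabolic subgroups of type $\sigma$. Decomposing the algebra $E^H\otimes_FK$ gives
\begin{equation}\label{eqn:mackey}
X_{H,\tau}\times_FK=\coprod_{\gamma\in[\Gamma_K\backslash\Gamma/H]}X_{\gamma\tau}^{K(\gamma)},\qquad K(\gamma)=(KE)^{\Gamma_K\cap{}^\gamma H}.
\end{equation}

\begin{lemma}\label{lem:delta}
For every extension $K/F$ there is a $\Gamma_K$-stable subset $\delta(K)=\delta_G(K)$ of $\Delta$ with the following property: if $\sigma\subseteq\Delta$ is $\Gamma_K$-stable, then $X_\sigma^K$ is isotropic if and only if $\sigma\subseteq\delta(K)$.
\end{lemma}

\begin{proof}
If $X_\sigma^K$ and $X_{\sigma'}^K$ are isotropic then so is their product. Hence both have points over one extension $K_1/K$ of degree prime to $p$. As the minimal parabolic subgroups of $G_{K_1}$ are conjugate \cite{BT}, their common type contains $\sigma\cup\sigma'$, and $X_{\sigma\cup\sigma'}^K$ has a $K_1$-point. So there is a largest $\Gamma_K$-stable subset $\delta(K)$ whose variety is isotropic. That variety maps to $X_\sigma^K$ for each $\Gamma_K$-stable $\sigma\subseteq\delta(K)$.
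\end{proof}

The set $\delta(K)$ is the set of distinguished vertices in the Tits $p$-index of $G_K$.

\begin{definition}
A \textit{higher Tits $p$-index} of $G$, or briefly a \textit{Tits pair}, is a pair of the form $(\Gamma_K,\delta(K))$, where $K/F$ is an extension for which $\Gamma_K$ is a $p$-group. We order Tits pairs by writing $(Q,\sigma)\leq(P,\tau)$ if $Q\leq P$ and $\sigma\supseteq\tau$.
\end{definition}

Changing the compositum shows that $\Gamma$ acts on the finite poset of Tits pairs by $\gamma(P,\tau)=({}^\gamma P,\gamma\tau)$. For a Tits pair $v=(P,\tau)$ we let $N_v$ denote its stabilizer, and we set
\begin{equation*}
\overline{N}_v=N_v/P,\qquad K_v=K_{P,\tau},\qquad M_v=M(X_{P,\tau})\in\C.
\end{equation*}
The extension $K_v/K_{N_v,\tau}$ is Galois with group $\overline{N}_v$.

\begin{lemma}\label{lem:generic}
\begin{itemize}
\item[(a)] If $v=(P,\tau)$ is a Tits pair then $\delta(K_v)=\tau$.
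\item[(b)] Let $P$ be a $p$-subgroup of $\Gamma$ and let $\sigma\subseteq\Delta$ be $P$-stable. There is a Tits pair $(P,\tau)$ with $\sigma\subseteq\tau$ and $U(X_{P,\sigma}/E^P)\iso U(X_{P,\tau}/E^P)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The generic point shows that $\tau\subseteq\delta(K_v)$. Choose $K$ with $v=(\Gamma_K,\delta(K))$ and set $Y=X_\tau^K$, an isotropic variety. The set $\sigma=\delta(K_v)$ is $P$-stable, and $X_\sigma^K$ becomes isotropic over $K(Y)$ because $K(Y)$ contains $K_v$. Taking the closure of a $0$-cycle, we obtain a correspondence from $Y$ to $X_\sigma^K$ of multiplicity prime to $p$. It sends a $0$-cycle on $Y$ of degree prime to $p$ to a $0$-cycle on $X_\sigma^K$ of degree prime to $p$. Therefore $\sigma\subseteq\delta(K)=\tau$.

(b) Take $\tau=\delta(K_{P,\sigma})$. Then $(P,\tau)$ is a Tits pair, $\sigma\subseteq\tau$, and each of the two $E^P$-varieties is isotropic over the function field of the other.
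\end{proof}

\section{Tate traces as Galois modules}

Let $K$ be a field and let $M\in\HM(K)$. The \textit{Tate trace} of $M$ is the sum of the Tate motives in a complete decomposition of $M$ \cite{DQ}. An \textit{Artin motive} is a summand of the motive of a $0$-dimensional variety. The \textit{Artin--Tate trace} of $M$ is the sum of those terms of a complete decomposition that are shifts of Artin motives \cite{DKQ}. For $i\in\Z$ set
\begin{equation*}
T(M)_i=\Hom(\F\{i\},M)\big/\{a\mid b\circ a=0\text{ for all }b:M\to\F\{i\}\}.
\end{equation*}
This defines an additive functor $T$ from $\HM(K)$ to graded $\F$-vector spaces, compatible with shifts. If $M$ is indecomposable then $T(M)_i=0$ unless $M\iso\F\{i\}$. Consequently $\dim T(M)_i$ is the multiplicity of $\F\{i\}$ in the Tate trace of $M$.

Two special cases will be used repeatedly. If $Y$ is not isotropic then $T(M(Y/K))=0$, since each composite $b\circ a$ is the degree of a $0$-cycle. If $Y$ is connected and isotropic then the degree map identifies $T(M(Y/K))_0$ with $\F$.

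If $K'/K$ is a finite Galois extension with group $C$, then $C$ acts on the Chow groups over $K'$. Hence $M\mapsto T(M_{K'})$ is an additive functor from $\HM(K)$ to graded $\F C$-modules.

\begin{lemma}\label{lem:coprime}
Let $K'/K$ be a finite Galois extension whose group $C$ has order prime to $p$, and let $M\in\HM(K)$.
\begin{itemize}
\item[(a)] $T(M)\iso T(M_{K'})^C$.
\item[(b)] If $A$ is the Artin--Tate trace of $M$ then $T(M_{K'})\iso T(A_{K'})$ as graded $\F C$-modules.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By the usual transfer argument, extension of scalars identifies $\Hom(\F\{i\},M)$ and $\Hom(M,\F\{i\})$ with the $C$-fixed points of the corresponding groups over $K'$. If $a$ is $C$-fixed then $b\circ a$ does not change when $b$ is replaced by its average over $C$. So we obtain an injection $T(M)\to T(M_{K'})^C$. It is surjective because taking $C$-fixed points is exact.

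(b) Let $N$ be an indecomposable summand of $M$ with $T(N_{K'})\neq0$. We must show that $N$ is a shift of an Artin motive. By Lemma \ref{lem:higman} we have $N\mid\cores_{K'/K}S$ for some indecomposable $S\in\HM(K')$. Then $N_{K'}$ is a sum of Galois conjugates of $S$. One of them is a Tate motive, so $S\iso\F\{i\}$ for some $i$, and $N\mid M(\Spec K'/K)\{i\}$.
\end{proof}

\begin{definition}
Let $v=(P,\tau)$ be a Tits pair and let $M\in\C$. We set $T_v(M)=T(M_{K_v})$, regarded as a graded module for $\overline{N}_v=\Gal(K_v/K_{N_v,\tau})$.
\end{definition}

An element $\gamma\in\Gamma$ induces an $F$-isomorphism $K_v\to K_{\gamma v}$. It therefore identifies $T_v(M)$ with $T_{\gamma v}(M)$, compatibly with the conjugation isomorphism $\overline{N}_v\to\overline{N}_{\gamma v}$.

\begin{proposition}\label{prop:generators}
Let $v$ and $w$ be Tits pairs.
\begin{itemize}
\item[(a)] $T_w(M_v)_i=0$ for $i<0$. If $T_w(M_v)\neq0$ then $w\leq\gamma v$ for some $\gamma\in\Gamma$.
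\item[(b)] The $\F\overline{N}_v$-module $T_v(M_v)_0$ is free of rank one, and all of its endomorphisms are induced by endomorphisms of $M_v$.
\end{itemize}
\end{proposition}

\begin{proof}
Write $v=(P,\tau)$ and $w=(Q,\sigma)$. The first assertion holds because $\Ch_i=0$ for $i<0$. Apply (\ref{eqn:mackey}) with $H=P$ and $K=K_w$. The degree of $K(\gamma)/K$ is $|Q:Q\cap{}^\gamma P|$, a power of $p$. So the component indexed by $\gamma$ is an isotropic $K$-variety if and only if $Q\leq{}^\gamma P$ and $\gamma\tau\subseteq\delta(K_w)$. By Lemma \ref{lem:generic}(a) this says that $w\leq\gamma v$. The other components contribute nothing to $T_w(M_v)$, which gives (a).

Now take $w=v$. Comparing cardinalities, $v\leq\gamma v$ holds only if $\gamma\in N_v$. Thus the isotropic components are indexed by $N_v/P$. Each contributes one basis vector to $T_v(M_v)_0$, namely the class of any $0$-cycle of degree $1\in\F$ on it. The Galois group $\overline{N}_v$ permutes the components, and hence the basis, by left translation. The deck transformations of $X_{P,\tau}\to X_{N_v,\tau}$ are $F$-automorphisms of $X_{P,\tau}$ and permute the basis by right translation. Right translations span the endomorphism ring of the regular module, so (b) follows.
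\end{proof}

\section{Indecomposable motives}

For a simple $\F\overline{N}_v$-module $V$ we write $\widehat{V}$ for its projective cover.

\begin{lemma}\label{lem:existence}
Let $v$ be a Tits pair. The functor $T_v(-)_0$ induces a bijection from the isomorphism classes of indecomposable summands $U$ of $M_v$ with $T_v(U)_0\neq0$ to the isomorphism classes of projective indecomposable $\F\overline{N}_v$-modules.
\end{lemma}

\begin{proof}
Let $U$ and $U'$ be two such summands. By Proposition \ref{prop:generators}(b) the modules $T_v(U)_0$ and $T_v(U')_0$ are projective, and every homomorphism between them lifts to a morphism of motives. In particular every endomorphism of $T_v(U)_0$ is nilpotent or invertible, by Theorem \ref{thm:KS}. So this module is indecomposable.

If $T_v(U)_0\iso T_v(U')_0$, lift an isomorphism and its inverse to $f:U\to U'$ and $g:U'\to U$. Neither $gf$ nor $fg$ is nilpotent, so both are invertible and $U\iso U'$. Finally, a complete decomposition of $M_v$ yields a decomposition of the regular module into indecomposables. Every projective indecomposable module occurs in it.
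\end{proof}

We denote by $U(v,V)$ the indecomposable summand of $M_v$ with $T_v(U(v,V))_0\iso\widehat{V}$.

\begin{theorem}\label{thm:indec}
Assume Hypotheses \ref{hyp}. Every indecomposable object of $\C$ is isomorphic to $U(v,V)\{i\}$ for some Tits pair $v$, some simple $\F\overline{N}_v$-module $V$, and some $i\in\Z$. One has $U(v,V)\{i\}\iso U(v',V')\{i'\}$ if and only if $i=i'$ and the pairs $(v,V)$ and $(v',V')$ are $\Gamma$-conjugate, the modules being taken up to isomorphism.
\end{theorem}

\begin{proof}
Let $M\in\C$ be indecomposable. Then $M$ is a summand of a shift of some $M(X_{H,\rho})$. By Lemma \ref{lem:higman}(a), applied over $E^H$, we may replace $H$ by a Sylow $p$-subgroup. Choose a $p$-subgroup $P\leq\Gamma$ of least order such that $M\mid M(X_{P,\rho})\{j\}$ for some $\rho$ and $j$, and set $L=E^P$. By Lemma \ref{lem:higman}(b) there is an indecomposable $S\in\HM(L)$ with
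\begin{equation}\label{eqn:source}
S\mid M_L\qquad\text{and}\qquad M\mid\cores_{L/F}S.
\end{equation}
If $S$ is a summand of a shift of $M(X_{Q,\sigma}/L)$, where $Q\leq P$, then $M$ is a summand of a shift of $M(X_{Q,\sigma})$, and the choice of $P$ forces $Q=P$. We use this observation twice.

First, by (\ref{eqn:mackey}) and the Krull--Schmidt theorem, $S\mid M(X_{P\cap{}^\gamma P,\gamma\rho}/L)\{j\}$ for some $\gamma\in\Gamma$. Hence $P\cap{}^\gamma P=P$. Second, Theorem \ref{thm:karpenko} now shows that $S\iso U(X_{Q,\sigma}/L)\{i\}$ for some $Q\leq P$, $\sigma$ and $i$. Hence $Q=P$. By Lemma \ref{lem:generic}(b) there is then a Tits pair $v=(P,\tau)$ such that $S\iso U(X_{P,\tau}/L)\{i\}$.

The second relation in (\ref{eqn:source}) gives $M\{-i\}\mid M_v$. Since $X_{P,\tau}$ has a rational point over $K_v$, the first relation gives $\F\{i\}\mid S_{K_v}\mid M_{K_v}$. So $T_v(M\{-i\})_0\neq0$, and $M\{-i\}\iso U(v,V)$ for some $V$ by Lemma \ref{lem:existence}.

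Conjugate pairs give isomorphic motives, because $M_v\iso M_{\gamma v}$ and $\gamma$ identifies the functors $T_v$ and $T_{\gamma v}$. Suppose conversely that $U(v,V)\{i\}\iso U(v',V')\{i'\}$. Then $T_v(M_{v'})\neq0$ and $T_{v'}(M_v)\neq0$. By Proposition \ref{prop:generators}(a) each of $v$ and $v'$ lies below a conjugate of the other. They are therefore conjugate, and we may assume $v=v'$. The lowest degree in which $T_v$ of our motive is nonzero equals both $i$ and $i'$. In that degree we find $\widehat{V}\iso\widehat{V'}$, so $V\iso V'$.
\end{proof}

The motive $U(v,V)$ acquires the summand $\F$ over $K_v$, so it is an A-upper motive of $X_{P,\tau}$ in the sense of \cite{DKQ}. Thus Theorem \ref{thm:indec} extends to all groups the result, proved there for $p'$-inner groups, that the indecomposable summands are shifts of A-upper motives.

As an illustration let $G$ have type ${}^6\!D_4$, let $p=2$, and take $E$ minimal, so that $\Gamma=S_3$. Let $v=(P,\tau)$ be a Tits pair. If $P\neq1$, or if $\tau$ is not $\Gamma$-stable, then $\overline{N}_v$ is a $2$-group and $v$ carries one indecomposable motive. Otherwise $\overline{N}_v=S_3$ and $v$ carries two, corresponding to the simple modules of dimensions $1$ and $2$.

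\section{Brauer characters and higher Artin--Tate traces}

We recall that two projective modules for a finite group over $\F$ are isomorphic as soon as they have the same Brauer character. Indeed, the Brauer character determines the composition factors, and the Cartan map is injective \cite[\S\S16.1, 18.2]{Serre}.

\begin{theorem}\label{thm:iso}
Assume Hypotheses \ref{hyp} and let $M,M'\in\C$. The following are equivalent:
\begin{itemize}
\item[(1)] $M\iso M'$.
\item[(2)] For every extension $K/F$, the motives $M_K$ and $M'_K$ have isomorphic Artin--Tate traces.
\item[(3)] For every Tits pair $v$ and every $i\in\Z$, the $\F\overline{N}_v$-modules $T_v(M)_i$ and $T_v(M')_i$ have the same Brauer character.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (1) implies (2). Assume (2). Let $v=(P,\tau)$ be a Tits pair, let $s\in\overline{N}_v$ have order prime to $p$, and let $H$ be the preimage of $\langle s\rangle$ in $N_v$. Lemma \ref{lem:coprime}(b), applied to $K_v/K_{H,\tau}$, shows that $T_v(M)$ and $T_v(M')$ are isomorphic as graded $\F\langle s\rangle$-modules. This gives (3).

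Assume (3). Brauer characters are additive, so after cancelling we may suppose that $M$ and $M'$ have no indecomposable summand in common. We show that $M\oplus M'=0$. If not, then by Theorem \ref{thm:indec} the Tits pairs $w$ for which some $U(w,V)\{j\}$ is a summand of $M\oplus M'$ form a nonempty $\Gamma$-stable set. Let $v$ be a maximal element of this set. Let $i$ be least such that some $U(v,V)\{i\}$ is a summand of $M\oplus M'$.

Consider a summand $U(w,V)\{j\}$ of $M\oplus M'$ on which $T_v(-)_i$ does not vanish. By Proposition \ref{prop:generators}(a) we have $j\leq i$ and $v\leq\gamma w$ for some $\gamma$. Maximality gives $v=\gamma w$, and minimality then gives $j=i$. So if $m_V$ and $m'_V$ are the multiplicities of $U(v,V)\{i\}$ in $M$ and $M'$, we have
\begin{equation*}
T_v(M)_i\iso\bigoplus_V\widehat{V}^{\oplus m_V}\qquad\text{and}\qquad T_v(M')_i\iso\bigoplus_V\widehat{V}^{\oplus m'_V}.
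\end{equation*}
These projective modules have the same Brauer character, so $m_V=m'_V$ for all $V$. At least one of these numbers is nonzero. Thus $M$ and $M'$ have a common summand, a contradiction.
\end{proof}

\section{Higher Tate traces of varieties}

We now compute the modules $T_v(M(X))$ for a quasi-$G$-homogeneous variety $X$. The geometric input is the motivic Bia{\l}ynicki-Birula decomposition. Its use for homogeneous varieties is due to Brosnan and generalizes \cite{CGM}; it was applied to Tate traces for inner groups in \cite{DQ}.

\begin{theorem}\label{thm:brosnan}
(\cite[\S 3]{Brosnan}) Let $\mathbb{G}_m$ act on a smooth projective $K$-variety $Y$. The fixed locus is smooth, and
\begin{equation*}
M(Y/K)\iso\bigoplus_ZM(Z/K)\{a_Z\},
\end{equation*}
where $Z$ runs over the connected components of the fixed locus and $a_Z$ is the rank of the part of positive weight in the tangent bundle of $Y$ along $Z$.
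\end{theorem}

Let $W$ be the Weyl group, with simple reflections $s_\alpha$, $\alpha\in\Delta$. The group $\Gamma$ acts on $W$ by permuting them. For $\tau\subseteq\Delta$ set $W_\tau=\langle s_\alpha\mid\alpha\notin\tau\rangle$. To $X=X_{H,\rho}$ we attach the $(W\rtimes\Gamma)$-set
\begin{equation*}
\Sigma(X)=(W\rtimes\Gamma)/(W_\rho\rtimes H).
\end{equation*}
If $x\in\Sigma(X)$ is the coset of $u\gamma$, with $u\in W$ and $\gamma\in\Gamma$, let $\ell(x)$ be the least length of an element of $uW_{\gamma\rho}$. The function $\ell$ is well defined and $\Gamma$-invariant. We extend $\Sigma$ and $\ell$ to quasi-$G$-homogeneous varieties by taking disjoint unions.

\begin{proposition}\label{prop:permutation}
Let $X$ be quasi-$G$-homogeneous and let $v=(P,\tau)$ be a Tits pair. Then $T_v(M(X))$ is isomorphic to the permutation $\F\overline{N}_v$-module on the set of fixed points $\Sigma(X)^{W_\tau\rtimes P}$, graded by $\ell$.
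\end{proposition}

\begin{proof}
We may assume $X=X_{H,\rho}$. Set $K=K_{N_v,\tau}$ and let $K_s$ be a separable closure of $KE$. The group $G_K$ has a parabolic subgroup $R$ of type $\tau$. Choose a cocharacter $\lambda:\mathbb{G}_m\to G_K$ whose associated parabolic subgroup is $R$. The centralizer $D$ of $\lambda$ is a Levi subgroup of $R$. Apply Theorem \ref{thm:brosnan} to the action of $\lambda$ on $X_K$. The resulting decomposition is defined over $K$, so it induces a decomposition of the $\F\overline{N}_v$-module $T_v(M(X))$.

Choose a maximal $K$-torus $S$ of $D$ and a Borel subgroup $B$ over $K_s$ with $S\subseteq B\subseteq R$. This identifies $W$ with the Weyl group of $(G,S)$ and $W_\tau$ with that of $(D,S)$. Let $R_\sigma$ be the parabolic subgroup of type $\sigma$ containing $B$. The $S$-fixed geometric points of $X$ are in bijection with $\Sigma(X)$: the coset of $u\gamma$ corresponds to the point $uR_{\gamma\rho}u^{-1}$ of the geometric component indexed by $\gamma H$.

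A parabolic subgroup fixed by $\lambda$ contains the image of $\lambda$, and so meets $D$ in a parabolic subgroup of $D$. Geometrically it is therefore $D$-conjugate to one that contains $S$. It follows that the geometric components of the fixed locus are projective $D$-orbits. The $S$-fixed points of each of them form a single $W_\tau$-orbit. A projective $D$-orbit of positive dimension has more than one $S$-fixed point, so the isolated points of the fixed locus correspond to $\Sigma(X)^{W_\tau}$.

Let $Z$ be a component of positive dimension. We claim that $Z_{K_v}$ is not isotropic, so that $Z$ contributes nothing to $T_v(M(X))$. Suppose that $Z$ has a point over an extension $K_1/K_v$ of degree prime to $p$. As $P$ is a $p$-group, $K_1$ and $K_vE$ are linearly disjoint over $K_v$, so $\Gamma_{K_1}=P$. The stabilizer of the point is a proper parabolic subgroup of $D_{K_1}$. Its preimage in $R_{K_1}$ is a parabolic subgroup of $G_{K_1}$, whose type $\sigma$ is $P$-stable and strictly contains $\tau$. Then $X_\sigma^{K_v}$ is isotropic. This contradicts Lemma \ref{lem:generic}(a), and the claim follows.

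It remains to consider an isolated point $x\in\Sigma(X)^{W_\tau}$. The weights of $S$ on the tangent space at $x$ are roots, and none of them is a root of $D$. Since $B\subseteq R$, such a root is positive on $\lambda$ exactly when it is a root of $B$. So the shift attached to $x$ is the dimension of the Bruhat cell $Bx$, which is $\ell(x)$.

Let $g\in\Gal(K_s/K)$ have image $\gamma\in N_v$. Then $g(B)$ is another Borel subgroup between $S$ and $R$, so some $u\in W_\tau$ conjugates it to $B$. By the definition of the $*$-action, the permutation $y\mapsto u\,g(y)$ of the $S$-fixed points is the action of $\gamma$ on $\Sigma(X)$. As $\gamma$ normalizes $W_\tau$, we get $g(x)=u^{-1}\gamma x=\gamma x$.

The isolated points thus form the \'etale $K$-scheme associated with the $N_v$-set $\Sigma(X)^{W_\tau}$. Its closed points over $K_v$ are the $P$-orbits. A nontrivial orbit has degree divisible by $p$ and contributes nothing. A $P$-fixed point $x$ contributes one basis vector in degree $\ell(x)$, and $\overline{N}_v$ permutes these vectors as it permutes the points.
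\end{proof}

For $H\leq\Gamma$ and an $H$-stable subset $\tau\subseteq\Delta$, define
\begin{equation*}
f_{H,\tau}(X)=\sum_{x\in\Sigma(X)^{W_\tau\rtimes H}}t^{\ell(x)}\in\Z[t].
\end{equation*}

\begin{theorem}\label{thm:varieties}
Let $X$ and $X'$ be quasi-homogeneous $F$-varieties, for instance projective homogeneous varieties under two arbitrary semisimple groups. Choose $G$ and $E$ as in Hypotheses \ref{hyp} so that both are quasi-$G$-homogeneous. The following are equivalent:
\begin{itemize}
\item[(1)] $M(X)\iso M(X')$.
\item[(2)] For every extension $K/F$, the motives $M(X)_K$ and $M(X')_K$ have isomorphic Tate traces.
\item[(3)] $f_{H,\tau}(X)=f_{H,\tau}(X')$ for every Tits pair $v=(P,\tau)$ and every $H$ with $P\leq H\leq N_v$ such that $H/P$ is cyclic of order prime to $p$.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (1) implies (2). Fix $v$ and $H$ as in (3) and fix $i\in\Z$. Let $\Omega$ be the set of $x\in\Sigma(X)^{W_\tau\rtimes P}$ with $\ell(x)=i$, and define $\Omega'$ in the same way for $X'$. Put $C=H/P$. Then $|\Omega^C|$ is the coefficient of $t^i$ in $f_{H,\tau}(X)$. By Proposition \ref{prop:permutation} it is also the value of the Brauer character of $T_v(M(X))_i$ at a generator of $C$. Hence (3) implies (1), by Theorem \ref{thm:iso}.

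By Proposition \ref{prop:permutation} and Lemma \ref{lem:coprime}(a), the multiplicity of $\F\{i\}$ in $M(X)$ over $K_{H,\tau}$ is the number of $C$-orbits on $\Omega$. This number equals
\begin{equation*}
\frac{1}{|C|}\sum_{C_0\leq C}\varphi(|C_0|)\,|\Omega^{C_0}|,
\end{equation*}
where $\varphi$ is Euler's function. If (2) holds, these numbers agree for $\Omega$ and $\Omega'$, for all admissible $H$. Induction on $|C|$ gives $|\Omega^C|=|\Omega'^{\,C}|$, which is (3).
\end{proof}

Once the higher Tits $p$-indexes are known, condition (3) is a finite computation in the Weyl group. The groups $H\neq P$ cannot be omitted. For example, let $p$ be odd, let $E/F$ be quadratic, and take $X=R_{E/F}\mathbb{P}^1$ and $X'=\mathbb{P}^1\times\mathbb{P}^1$. These varieties are isomorphic over $E$, but $f_{\Gamma,\Delta}(X)=1+t^2$ and $f_{\Gamma,\Delta}(X')=1+2t+t^2$.

Write $M_\Z(X)$ for the Chow motive of $X$ with integer coefficients. For the next result we need a theorem of Jacobinski \cite{Jacobinski}: if $\Lambda$ is a $\Z$-order in a semisimple $\Q$-algebra and $A$, $A'$ are $\Lambda$-lattices that are isomorphic after localization at every prime, then $A^{\oplus n}\iso A'^{\oplus n}$ for some $n\geq1$.

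\begin{corollary}\label{cor:integral}
Let $X$ and $X'$ be quasi-homogeneous $F$-varieties. Then $M_\Z(X)^{\oplus n}\iso M_\Z(X')^{\oplus n}$ for some $n\geq1$ if and only if the conditions of Theorem \ref{thm:varieties} hold for every prime $p$.
\end{corollary}

\begin{proof}
Necessity follows by reducing modulo $p$ and applying the Krull--Schmidt theorem. For the converse let $Y=X\sqcup X'$. Over a separable closure $F_s$ the motive of $Y$ is a sum of Tate motives, so its endomorphisms are the graded endomorphisms of the lattice $\CH(Y_{F_s})$. Let $\Lambda$ be the image of $\End M_\Z(Y)$ in this ring. Rational Chow groups satisfy Galois descent, so $\Lambda\otimes\Q$ is the algebra of graded $\Gamma$-endomorphisms of $\CH(Y_{F_s})\otimes\Q$, which is semisimple. Let $e,e'\in\Lambda$ be the idempotents of $X$ and $X'$.

For a prime $p$, an isomorphism of the mod $p$ motives and its inverse lift to elements $a\in e'\Lambda e$ and $b\in e\Lambda e'$ with $ba\in e+p\,e\Lambda e$ and $ab\in e'+p\,e'\Lambda e'$. After localizing at $p$, these products are units of $e\Lambda e$ and $e'\Lambda e'$. Thus $\Lambda e$ and $\Lambda e'$ are isomorphic at every prime, and $(\Lambda e)^{\oplus n}\iso(\Lambda e')^{\oplus n}$ for some $n$. We obtain morphisms between $M_\Z(X)^{\oplus n}$ and $M_\Z(X')^{\oplus n}$ that become mutually inverse over $F_s$. By the nilpotence principle both composites are invertible.
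\end{proof}

One cannot always take $n=1$, as Severi--Brauer varieties already show \cite{Kcriteria}.

\section{Motivic equivalence}

Let $G$ and $G'$ be semisimple groups over $F$, both of inner type over $E$. We use primes for the objects attached to $G'$. Let $\phi:\Delta\to\Delta'$ be a $\Gamma$-equivariant isomorphism of Dynkin diagrams, or more generally of the underlying Coxeter diagrams. For $\rho\subseteq\Delta$ with stabilizer $\Gamma_\rho$, set
\begin{equation*}
F_\rho=E^{\Gamma_\rho},\qquad X_\rho=X_{\Gamma_\rho,\rho},\qquad X'_{\phi(\rho)}=X'_{\Gamma_\rho,\phi(\rho)}.
\end{equation*}
We say that $G$ and $G'$ are \textit{motivically equivalent modulo $p$} with respect to $\phi$ if $M(X_\rho/F_\rho)\iso M(X'_{\phi(\rho)}/F_\rho)$ for all $\rho\subseteq\Delta$. We prove a relative form of the classification, of the kind obtained for inner groups in \cite{DQ}.

\begin{theorem}\label{thm:motequiv}
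Let $\tau_0\subseteq\Delta$ be $\Gamma$-stable. The following are equivalent:
\begin{itemize}
\item[(1)] $M(X_\rho/F_\rho)\iso M(X'_{\phi(\rho)}/F_\rho)$ whenever $\tau_0\subseteq\rho\subseteq\Delta$.
\item[(2)] For every extension $K/F$ such that $\tau_0\subseteq\delta_G(K)$ or $\phi(\tau_0)\subseteq\delta_{G'}(K)$, one has $\phi(\delta_G(K))=\delta_{G'}(K)$.
\end{itemize}
In particular, $G$ and $G'$ are motivically equivalent modulo $p$ with respect to $\phi$ if and only if $\phi$ identifies their Tits $p$-indexes over every extension of $F$.
\end{theorem}

\begin{proof}
Assume (1) and let $K$ be as in (2). By symmetry we may suppose that $\rho=\delta_G(K)$ contains $\tau_0$. Since $\rho$ is $\Gamma_K$-stable, $K$ contains $F_\rho$. The motive of $X_\rho$ has a Tate summand over $K$, and hence so does that of $X'_{\phi(\rho)}$. Therefore $\phi(\rho)\subseteq\delta_{G'}(K)$. In particular $\delta_{G'}(K)$ contains $\phi(\tau_0)$, and the same argument with the groups interchanged gives the opposite inclusion.

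Assume (2) and let $\rho\supseteq\tau_0$. Condition (2) persists when $F$ is replaced by $F_\rho$, so we may suppose that $\rho$ is $\Gamma$-stable. Both $X_\rho$ and $X'_{\phi(\rho)}$ are homogeneous under $G\times G'$, and $\delta_{G\times G'}(K)=\delta_G(K)\sqcup\delta_{G'}(K)$ for every $K$. Let $v=(P,\tau\sqcup\tau')$ be a Tits pair of $G\times G'$. By Lemma \ref{lem:generic}(a) we have $\tau=\delta_G(K_v)$ and $\tau'=\delta_{G'}(K_v)$.

If $\tau_0\not\subseteq\tau$ and $\phi(\tau_0)\not\subseteq\tau'$, then neither variety is isotropic over $K_v$, and $T_v$ vanishes on both motives. Otherwise $\tau'=\phi(\tau)$. The map $\phi$ induces a $\Gamma$-equivariant bijection
\begin{equation*}
\Sigma(X_\rho)=W/W_\rho\longrightarrow W'/W'_{\phi(\rho)}=\Sigma(X'_{\phi(\rho)})
\end{equation*}
that preserves $\ell$ and carries the $W_\tau$-fixed points onto the $W'_{\tau'}$-fixed points. Here $W'$ acts trivially on the left side and $W$ acts trivially on the right side. So Proposition \ref{prop:permutation} shows that $T_v(M(X_\rho))\iso T_v(M(X'_{\phi(\rho)}))$ as graded $\F\overline{N}_v$-modules. Theorem \ref{thm:iso} now gives (1). The last assertion is the case $\tau_0=\emptyset$.
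\end{proof}

By corestriction, condition (1) implies that $X_\rho$ and $X'_{\phi(\rho)}$ also have isomorphic motives as $F$-varieties. For a given $\phi$ this weaker property does not imply (2), which is why we work over the fields $F_\rho$. Indeed, let $E/F$ be quadratic and let $A$ be a central simple $E$-algebra of degree $p$ whose Galois conjugate does not lie in the subgroup of the Brauer group generated by $A$. Take $G=G'=R_{E/F}\mathrm{SL}_1(A)$ and let $\phi$ be the action of the nontrivial element of $\Gamma$. Then $X_\rho\iso X_{\phi(\rho)}$ as $F$-varieties for every $\rho$. But if $K$ is the function field of the Severi--Brauer variety of $A$, then by Amitsur's theorem $\delta(K)$ is one of the two components of $\Delta$, and $\phi$ moves it.

\end{document}
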